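# Gluing pseudofunctors by cones: a short proof of Zheng's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Zheng's theorems on gluing two, and then finitely many, pseudofunctors. The main step shows that, on a category with an initial object, a cone over a gluing datum is freely determined by its initial value. Applied to coslice categories, this produces the glued pseudofunctor, and its coherence axioms follow from uniqueness. For finitely many pseudofunctors we also remove two hypotheses and repair one step of the original proof.

## 1. Introduction

### Known results

Deligne [D, 3.3.2] constructed $Rf_!$ by gluing a pseudofunctor on open immersions to one on proper maps. Ayoub [A, 1.3.1] and Nayak [N] proved variants. Zheng [Z] generalized the theorems of Deligne and Ayoub to a 2-equivalence for two pseudofunctors (his Theorem 0.1). He also reduced the gluing of $n$ pseudofunctors to that of $n-1$ (his Theorem 0.2, stated precisely as Theorem 5.7). We use the numbering of the arXiv version.

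Zheng's proof uses $n$-fold categories, 2-categories of paths given by generators and relations, and their localizations. It then studies compactifications of 1-, 2- and 3-simplices and applies a criterion on fundamental groups.

Liu and Zheng [LZ] proved $\infty$-categorical analogues by multisimplicial methods; see also [Ch]. As noted in [Z], these do not give the 2-categorical results in full generality. Model-independent arguments exist in related settings, including orthogonal factorization systems [J, F] and functors built from adjoints along left cancellable classes [CLL]. I know of no other proof of Zheng's two theorems under his hypotheses.

### What is new

We prove both theorems in full, directly from the axioms of a gluing datum. None of the machinery above is used, and no gluing result is quoted.

1. **Existence and coherence come from one lemma on cones** (Lemma 3). Its only delicate point is a single zigzag between two spans.
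2. **The passage to $n$ pseudofunctors is the extension of a pseudonatural transformation** (Proposition 5). The remaining axioms say that certain families are modifications, so they can be checked on generators.
3. **Two hypotheses of [Z, Theorem 5.7] are dropped.** We also avoid a step of its proof that does not follow from the hypotheses (Section 6).

Several ingredients are borrowed. Common refinements go back to Deligne. The zigzag streamlines the factorization of diagonals used by Zheng, following Ayoub. Sections over slices are the classical device for splitting a fibred category [G], and a related recognition principle appears in [CLL]. The splitting of squares into vertical and Cartesian parts, and the decompositions in Lemma 4, are Zheng's; we reprove them.

## 2. Definitions and statements

All 2-categories are strict. Throughout, $\mathcal C$ is a $(2,1)$-category and $\mathcal D$ is any 2-category.

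A *class* in $\mathcal C$ is a locally full sub-2-category containing all objects. It need not contain the equivalences or be closed under isomorphism of arrows. A relation $vu\cong w$ always includes a chosen 2-cell, and diagrams commute up to chosen compatible 2-cells. Pullbacks are bicategorical; we use only their universal property and the pasting law. We usually suppress the unit and composition constraints of pseudofunctors.

An *$(A,A')$-square* is a diagram
$$
\begin{array}{ccc}
X&\xrightarrow{\ a\ }&Y\\
{\scriptstyle q}\downarrow&&\downarrow{\scriptstyle p}\\
Z&\xrightarrow{\ b\ }&W
\end{array}
\qquad a,b\in A,\quad p,q\in A',\quad bq\cong pa .
$$
We refer to it as "the square $bq\cong pa$".

### Gluing data

We use the explicit description in [Z, Remarks 4.1 and 5.1]. A *gluing datum* $F$ on classes $A_1,\dots,A_n$ consists of pseudofunctors $F_k:A_k\to\mathcal D$ that agree on objects, and invertible 2-cells
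$$G_D:F_k(b)F_l(q)\Rightarrow F_l(p)F_k(a)$$
for all $(A_k,A_l)$-squares $D$ with $k<l$. The axioms are:

- **(G1)** If two opposite sides of $D$ are identities, $G_D$ is the image of the 2-cell of $D$ under the pseudofunctor belonging to the other two sides.
- **(G2)** $G$ respects horizontal and vertical pasting.
- **(G3)** For $k<l<m$, $G$ carries a commutative cube with directions $A_k,A_l,A_m$ to a commutative cube.

By (G1) and (G2), $G_D$ is natural under replacing a side by an isomorphic arrow of the same class.

Let $S,F$ be gluing data, and fix 1-cells $\theta_X:SX\to FX$, called *values*. A *label* on an arrow $u:X\to Y$ of $A_k$ is an invertible 2-cell
$$\theta_u:F_k(u)\theta_X\Rightarrow\theta_YS_k(u).$$
An arrow lying in several classes is labelled separately in each. Labels on composable arrows have the associative product
$$\theta_v\cdot\theta_u=(\theta_vS(u))\circ(F(v)\theta_u).$$
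If $u,v$ are in the same class, this is a label on $vu$. A 2-cell $u\cong u'$ within a class transports labels, compatibly with products. Equations between labels on isomorphic arrows are understood after transport.

A labelling of a class is *multiplicative* if $\theta_v\cdot\theta_u=\theta_w$ for every relation $vu\cong w$ in it. Identities then carry unit labels, because labels are invertible. So a multiplicative labelling is exactly a pseudonatural transformation. A labelled square is *flat* if
$$(\theta_WG^S_D)\circ(\theta_b\cdot\theta_q)=(\theta_p\cdot\theta_a)\circ(G^F_D\theta_X).$$

A *morphism* $S\to F$ consists of values and a multiplicative labelling of each class, with all squares flat. A *2-cell* is a family of 2-cells between values that is a modification on each class. This defines the 2-category $\mathrm{GD}_{A_1,\dots,A_n}(\mathcal C,\mathcal D)$.

A pseudofunctor restricts to a gluing datum, with $G_D$ the image of the 2-cell of $D$. We write $Q$ for all the resulting restriction 2-functors. We call $Q$ an *equivalence over objects* if:

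- it is an isomorphism on hom-categories;
- every object of its target is isomorphic to one in its image by an isomorphism with identity values.

Conjugating by a choice of such isomorphisms gives a 2-quasi-inverse. Thus $Q$ is then a 2-equivalence over $\mathcal D^{\mathrm{Ob}\,\mathcal C}$, which is Zheng's conclusion.

### The theorems

The following terms apply to classes in $\mathcal C$, unless another ambient category is named.

- For $I,P\subseteq B$, the pair $(I,P)$ *factors* $B$ if every $f\in B$ has a *factorization* $f\cong pa$ with $a\in I$, $p\in P$. It *generates* $B$ if every $f\in B$ is isomorphic to a composite of arrows of $I$ and $P$.
- $A$ is *stable under base change by* $A'$ if, in every Cartesian square $bq\cong pa$ with $b\in A$ and $p\in A'$, we have $a\in A$.
- $(A,A')$ is *squarable* if every cospan $b\in A$, $p\in A'$ extends to a Cartesian $(A,A')$-square.
- $(A,A')$ is *squaring* if every $(A,A')$-square factors through a Cartesian $(A,A')$-square on the same cospan, with comparison arrow $X\to Z\times_WY$ in $A\cap A'$.
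- $(A,A')$ is *$A''$-squaring* if, whenever a commutative cube joins two $(A,A')$-squares by arrows of $A''$, both squares factor in this way with the induced arrow between the pullbacks in $A''$.

**Theorem A.** *Suppose that $(I,P)$ factors $\mathcal C$ and that $(P,P)$ is squarable. Then*
$$Q:\mathrm{PsFun}(\mathcal C,\mathcal D)\to\mathrm{GD}_{I,P}(\mathcal C,\mathcal D)$$
*is an equivalence over objects.*

**Theorem B.** *Let $n\ge3$, and let $I=A_1$, $P=A_2$, $A_3,\dots,A_n$ and $B\supseteq I,P$ be classes. Assume the following for all $i\ge3$ and, where $j$ occurs, all $j\ge3$ with $j\ne i$.*

- **(H1)** *$(I,P)$ factors $B$.*
- **(H2)** *$(I\cap A_i,P\cap A_i)$ factors $B\cap A_i$.*
- **(H3)** *$(I\cap A_i\cap A_j,P\cap A_i\cap A_j)$ generates $B\cap A_i\cap A_j$.*
- **(H4)** *$(P,P)$ is squarable in $B$, and $(P\cap A_i,P\cap A_i)$ is squarable in $B\cap A_i$.*
- **(H5)** *$P\cap A_i$ is stable under base change by $I$.*
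- **(H6)** *$I$ is stable under base change by $A_i$, $(P,A_i)$ is squarable, and $(B,A_i)$ is squaring.*
- **(H7)** *Condition (H6) holds with $I,P,B$ replaced by their intersections with $A_j$.*
- **(H8)** *$(B,A_i)$ is $A_j$-squaring.*

*Then*
$$Q:\mathrm{GD}_{B,A_3,\dots,A_n}(\mathcal C,\mathcal D)\to\mathrm{GD}_{I,P,A_3,\dots,A_n}(\mathcal C,\mathcal D)$$
*is an equivalence over objects.*

Zheng assumes in addition that $(P,P)$-squares Cartesian in $B$ are Cartesian in $\mathcal C$, and that $I\cap A_i$ is stable under base change by $I$.

## 3. Extending transformations

We use two immediate properties of labels.

- **(L1)** By (G1) and (G2), a pasting of flat squares is flat, and flatness is unaffected by transport of a side. A degenerate square $u1=1u$, with the same label on both copies of $u$ and unit labels elsewhere, is flat.
- **(L2)** If $S(u)$ is isomorphic to an identity, then $\lambda\mapsto\lambda\cdot\theta_u$ is a bijection from labels on $v$ to labels on $vu$.

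A factorization $f\cong p'a'$ *refines* $f\cong pa$ if there is $r\in P$ with $a\cong ra'$ and $p'\cong pr$, compatibly with the 2-cells to $f$. Call $(I,P)$ *directed* if every arrow has a factorization and any two factorizations of an arrow have a common refinement.

**Lemma 1.** *Under the hypotheses of Theorem A, $(I,P)$ is directed.*

*Proof.* Given factorizations of $X\to Y$ through $Z_1$ and $Z_2$, choose $Z_1\times_YZ_2$ with projections in $P$, and factor $X\to Z_1\times_YZ_2$. ∎

**Lemma 2.** *If $(I,P)$ is directed in a $(2,1)$-category $K$, then $Q:\mathrm{PsFun}(K,\mathcal D)\to\mathrm{GD}_{I,P}(K,\mathcal D)$ is an isomorphism on hom-categories.*

*Proof.* Let $\theta:QS\to QT$ be a morphism. Since $S,T$ are defined on all of $K$, labels make sense on every arrow, and flatness reads $\theta_b\cdot\theta_q=\theta_p\cdot\theta_a$.

For $f\cong pa$ we must put $\theta_f=\theta_p\cdot\theta_a$. For a refinement, the flat square $a1\cong ra'$ gives
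$$\theta_{p'}\cdot\theta_{a'}=\theta_p\cdot\theta_r\cdot\theta_{a'}=\theta_p\cdot\theta_a .$$
So $\theta_f$ is well defined, is compatible with 2-cells, and extends the given labels. For composable arrows $f\cong pa$ and $g\cong qb$, factor $bp\cong p'b'$. Then
$$\theta_g\cdot\theta_f=\theta_q\cdot\theta_b\cdot\theta_p\cdot\theta_a=\theta_{qp'}\cdot\theta_{b'a}=\theta_{gf}.$$
Finally, the modification axiom holds for $f\cong pa$ if it holds for $p$ and $a$. ∎

## 4. Cones and the proof of Theorem A

Let $F$ be a gluing datum on $(I,P)$. A *cone* with vertex $T\in\mathcal D$ is a morphism $s$ from the constant datum at $T$ to $F$. It has values $s_Y:T\to FY$ and labels $s_u:F(u)s_Y\Rightarrow s_{Y'}$.

For such labels, (L2) applies to every arrow, and flatness reads
$$s_b\circ F(b)s_q=s_p\circ F(p)s_a\circ G_Ds_X .$$
This gives a third rule.

- **(L3)** The flatness equation can be solved uniquely for the bottom label, or for the right label. If the bottom is an identity, it can also be solved uniquely for the left label. In particular, suppose a square $D$ is pasted below or to the right of a flat square. If the result is flat, then $D$ is flat.

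For the last assertion, relabel the bottom or right side of $D$ to make it flat. By (L1) and uniqueness for the outer square, the label has not changed.

**Lemma 3.** *Assume the hypotheses of Theorem A. Suppose that $O$ is initial, meaning that each $\mathcal C(O,Y)$ is a contractible groupoid. Then every $t:T\to FO$ is the value at $O$ of a cone. Between two such cones there is exactly one isomorphism that is the identity at $O$.*

*Proof.* Call $Z$ *good* if there is an arrow $O\to Z$ in $I$. A *cover* of $Y$ is a $P$-arrow from a good object to $Y$. Every arrow out of a good object factors as an $I$-arrow followed by a cover. In particular, every object has a cover.

For each good $Z$ choose $a_Z:O\to Z$ in $I$, with $a_O=1$. For each $Y$ choose a cover $p_Y$, with $p_Y=1$ when $Y$ is good. Call a cone *normal* if $s_O=t$ and:

- for good $Z\ne O$, we have $s_Z=F(a_Z)t$ and the label on $a_Z$ is the identity 2-cell;
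- for $Y$ not good, with $p_Y:Z\to Y$, we have $s_Y=F(p_Y)s_Z$ and the label on $p_Y$ is the identity 2-cell.

Every cone with value $t$ has exactly one isomorphism to a normal cone that is the identity at $O$. Its components are forced, first at good objects and then at the others, and the labels are transported along them.

It therefore suffices to show that there is exactly one normal cone. We define the remaining labels by equations that hold in every cone, so uniqueness will be automatic.

**Step 1: arrows between good objects.** For $u:Z\to Z'$ in $I$, define $s_u$ by $s_u\cdot s_{a_Z}=s_{a_{Z'}}$. For $r:Z\to Z'$ in $P$, define $s_r$ by requiring flatness of the square
$$\Delta_r:\quad a_{Z'}1_O\cong r\,a_Z .$$
The 2-cells needed here exist, are unique, and are compatible with each other, because $O$ is initial.

The $I$-labels are multiplicative by (L2). The $P$-labels are multiplicative because the squares $\Delta_r$ paste vertically. Let $D$ be a square of good objects with left side $q$ and right side $p$. Pasting $D$ to the right of $\Delta_q$ gives $\Delta_p$, up to transport. So $D$ is flat by (L3).

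**Step 2: spans.** A *span* between covers $p_1,p_2$ of $Y$ is a good object $V$, two $P$-arrows $r_1,r_2$ out of it, and a relation $p_1r_1\cong p_2r_2$. Choose a pullback $\Pi$ of $p_1,p_2$ with projections in $P$. Every cover of $\Pi$ gives a span, so spans exist.

Fix any labels on $p_1,p_2$. *We claim that the equation*
$$s_{p_1}\cdot s_{r_1}=s_{p_2}\cdot s_{r_2}\tag{1}$$
*holds for every span if it holds for one.*

Consider a map of spans $h:V\to V'$, that is, an arrow with compatible relations $r_k\cong r'_kh$ for $k=1,2$.

If $h\in P$, then (1) is equivalent for $V$ and $V'$, by Step 1 and (L2).

If $h\in I$, the squares $1r_k\cong r'_kh$ are flat by Step 1. Pasting the degenerate square on $p_k$ below gives flat squares
$$1_Y(p_kr_k)\cong(p_kr'_k)h\qquad(k=1,2).$$
Up to transport, these are the same square with the same top and bottom labels. By (L3), their left labels agree if and only if their right labels agree. Again (1) is equivalent for $V$ and $V'$.

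Now let $V,V'$ be any two spans. Factor their arrows to $\Pi$ through covers $W\to\Pi$ and $W'\to\Pi$, and take a span $U$ between these two covers. We obtain maps of spans
$$V\xrightarrow{\ I\ }W\xleftarrow{\ P\ }U\xrightarrow{\ P\ }W'\xleftarrow{\ I\ }V',$$
which proves the claim.

**Step 3: arrows of $P$.** Give each cover $p$ of $Y$ the unique label for which (1) holds for the spans between $p$ and $p_Y$. It exists by (L2) and Step 2. Spans with an identity leg show that this keeps the label on $p_Y$, and agrees with Step 1 when $Y$ is good.

If $p'\cong pr$ with $r$ a $P$-arrow between good objects, then
$$s_{p'}=s_p\cdot s_r.\tag{2}$$
Indeed, let $(r_1,r_2)$ be a span between $p'$ and $p_Y$. Then $(rr_1,r_2)$ is a span between $p$ and $p_Y$. Hence $s_{p'}\cdot s_{r_1}=s_p\cdot s_r\cdot s_{r_1}$, and we cancel $s_{r_1}$.

For any $q:Y\to Y'$ in $P$, define $s_q$ by $s_q\cdot s_p=s_{qp}$, where $p$ covers $Y$. By (2) and the existence of spans, this is independent of $p$. It extends the labels on covers, and is multiplicative by (L2).

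**Step 4: arrows of $I$.** A *cover* of an $I$-arrow $b:Y\to Y'$ is an $(I,P)$-square with bottom $b$ and good top vertices. Every cover $p$ of $Y$ is the left side of one: factor $bp$. Define $s_b$ by requiring one cover of $b$ to be flat.

Stacking a square of good objects on top of this cover does not change $s_b$, by Step 1 and (2). Given two covers of $b$, choose a span $(r_1,r_2)$ between their left sides. Stack on the $k$-th a cover of its top with left side $r_k$. After transport, both now have the same left side $p$, so they are two factorizations of $bp$. These have a common refinement by Lemma 1, obtained from each by stacking a square with identity left side. Thus $s_b$ is independent of the cover. A cover with identity sides shows that it agrees with Step 1.

Composable $I$-arrows have covers that paste horizontally, so the $I$-labels are multiplicative. Finally, stack on any $(I,P)$-square a cover of its top. The result is a cover of its bottom. Both covers are flat, so the square is flat by (L3). ∎

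**Proof of Theorem A.** Lemmas 1 and 2 treat hom-categories. It remains to glue a datum $F$.

The coslice $X/\mathcal C$ has as objects the arrows $f$ out of $X$. Its arrows $f\to f'$ are pairs $(u,\alpha)$ with $\alpha:uf\Rightarrow f'$, and its 2-cells are the compatible 2-cells of $\mathcal C$. Pull $I$, $P$ and $F$ back to it. Factorizations and pullbacks lift from $\mathcal C$, and $1_X$ is initial. So Lemma 3 gives a cone $s^X$ with vertex $FX$ and value $1_{FX}$ at $1_X$.

Put
$$H(X)=FX,\qquad H(f)=s^X_f\quad\text{for }f:X\to Y .$$
For $\alpha:f\Rightarrow f'$, let $H(\alpha)$ be the label on $(1,\alpha)$. The $I$-label and the $P$-label agree, by flatness of the square with top and left side $(1,\alpha)$ and identities elsewhere. By multiplicativity, $H$ is functorial on 2-cells.

For $f:X\to Y$ there are two cones on $Y/\mathcal C$,
$$g\mapsto H(g)H(f)\qquad\text{and}\qquad g\mapsto H(gf),$$
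obtained by whiskering $s^Y$ and by restricting $s^X$. Both have value $H(f)$ at $1_Y$. Lemma 3 gives a unique isomorphism of cones
$$\mu_{g,f}:H(g)H(f)\Rightarrow H(gf)\qquad\text{with }\mu_{1,f}=1 .$$
It is natural in $g$, because it respects the labels on the arrows $(1,\beta)$.

Isomorphisms of cones that agree at the initial object are equal. This gives the remaining axioms of a pseudofunctor.

- *Unit.* We have $\mu_{g,1}=1$, since this holds at $g=1$.
- *Naturality in $f$.* For $\alpha:f\Rightarrow f'$, the $H(g\alpha)$ form an isomorphism of cones, by multiplicativity of $s^X$. The isomorphisms $H(g\alpha)\circ\mu_{g,f}$ and $\mu_{g,f'}\circ H(g)H(\alpha)$ agree at $g=1$.
- *Associativity.* Both $\mu_{h,gf}\circ H(h)\mu_{g,f}$ and $\mu_{hg,f}\circ\mu_{h,g}H(f)$ are isomorphisms of cones in the variable $h$. They agree at $h=1$.

It remains to compare $F$ with $QH$. For $u:Y\to Y'$ in $I$ or $P$, let $\varepsilon_u:F(u)\Rightarrow H(u)$ be the label of $s^Y$ on $(u,1):1_Y\to u$. Since $\mu_{-,f}$ respects this arrow, the label of $s^X$ on $(u,\alpha):f\to f'$ is
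$$H(\alpha)\circ\mu_{u,f}\circ\varepsilon_uH(f).$$
Transport $F$ along the $\varepsilon_u$. This is an isomorphism with identity values, after which $F(u)=H(u)$ and the label is $H(\alpha)\circ\mu_{u,f}$.

Every triangle or square starting at $X$ lifts to one starting at $1_X$ in $X/\mathcal C$. Multiplicativity on the lifted triangles says that $F$ and $H$ have the same constraints and the same action on 2-cells, on each of $I$ and $P$. For a square $D$ with 2-cell $\gamma:bq\Rightarrow pa$, flatness says
$$H(\gamma)\circ\mu_{b,q}=\mu_{p,a}\circ G_D .$$
So the transported datum is $QH$. ∎

## 5. Proof of Theorem B

Apply (H5) and (H6) to base change along identities. This shows that all the classes contain the equivalences, and that $I$ is closed under isomorphism.

Pullbacks are unique up to equivalence. So whether a projection is isomorphic to an arrow of a given class does not depend on the chosen pullback. When constructing diagrams we replace edges by isomorphic arrows without comment. Then (H6) and (H7) give:

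- **(BC)** If the bottom of a Cartesian $(B,A_i)$-square lies in $I$, $P$, $I\cap A_j$ or $P\cap A_j$, its top may be taken in the same class. Every factorization $pa$ of the bottom of a Cartesian $(B,A_i)$-square lifts to a factorization into two Cartesian $(B,A_i)$-squares: pull the right side back along $p$.

### 5.1. Generators

An *$A$-morphism* between diagrams of the same shape is a family of arrows of $A$, one for each vertex, with compatible 2-cells along the edges.

**Lemma 4.** *Consider diagrams of one of four shapes: an object, an $A_i$-arrow, a chain of two $A_i$-arrows, or an $(A_i,A_j)$-square. Every $B$-morphism of such diagrams is isomorphic to a composite of $I$-morphisms and $P$-morphisms.*

*Proof.* Say that a vertex is *above* $t$ if it has a path to $t$, possibly of length zero. Call $X\to Y$ *elementary at $t$* if:

- it is the identity away from the vertices above $t$;
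- it is Cartesian along the edges between vertices above $t$;
- $X_t\to Y_t$ lies in the class of each edge leaving $t$.

We first treat an elementary morphism. Use (H1), (H2) or (H3) to decompose $X_t\to Y_t$ within the classes of the edges leaving $t$. Condition (H3) is needed only at the first vertex of a square, above which there is nothing else. In the other cases, lift the factorization to the vertices above $t$ by (BC). If $t$ is the last vertex of a square, the two routes to the first vertex give the same pullback.

In the intermediate diagrams, define each edge leaving the part above $t$ by first mapping to $Y$. This edge lies in the required class, because the arrow from its source to $Y$ does. For source $t$ this holds by construction. Otherwise $t$ is a middle vertex of a square, the source is the first vertex, and it holds by (BC).

It remains to decompose any $X\to Y$ into elementary morphisms. For an object there is nothing to do. For an arrow, use the squaring property in (H6).

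For a chain $0\to1\to2$, use that property three times to form
$$Z_1=Y_1\times_{Y_2}X_2,\qquad Z_0=Y_0\times_{Y_1}Z_1,\qquad U=Z_0\times_{Z_1}X_1 .$$
The decomposition is
$$X\to(U,X_1,X_2)\to(Z_0,Z_1,X_2)\to Y .$$

For a square, let $0\to1$, $2\to3$ be the $A_i$-edges and $0\to2$, $1\to3$ the $A_j$-edges.

1. By (H8) for $(B,A_j)$, the morphism factors through the square $(U,Z_1,X_2,X_3)$, where $U=Y_0\times_{Y_2}X_2$ and $Z_1=Y_1\times_{Y_3}X_3$.
2. By (H8) for $(B,A_i)$, the morphism from this square to $Y$ factors through $(Z_0,Z_1,Z_2,X_3)$, where $Z_0=Y_0\times_{Y_1}Z_1$ and $Z_2=Y_2\times_{Y_3}X_3$.
3. The arrows $X_0\to U$ and $X_1\to Z_1$ lie in $B\cap A_j$. So (H7) gives $V=U\times_{Z_1}X_1$, with $V\to U$ in $B\cap A_j$, $V\to X_1$ in $A_i$, and $X_0\to V$ in $B\cap A_i\cap A_j$.

By the pasting law, the morphisms
$$X\to(V,X_1,X_2,X_3)\to(U,Z_1,X_2,X_3)\to(Z_0,Z_1,Z_2,X_3)\to Y$$
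are elementary at $0,1,2,3$ respectively. ∎

This already shows that $Q$ is an isomorphism on hom-categories. By Theorem A applied in $B$, the $I$- and $P$-components of a morphism or 2-cell extend uniquely to $B$. The $(B,A_i)$-squares are then flat, by (L1) and Lemma 4 for arrows.

### 5.2. Extending the exchange isomorphisms

Let $F$ be a datum on $(I,P,A_3,\dots,A_n)$. By Theorem A and transport of structure, we may assume that its $(I,P)$-part is $QH$ for a pseudofunctor $H$ on $B$. We must define $G_D$ for $(B,A_i)$-squares.

Fix $i\ge3$ and put $E=A_i$. Let $K$ be the following $(2,1)$-category.

- Its objects are the arrows of $E$.
- Its arrows $x\to y$ are the $(B,E)$-squares $bx\cong ya$, composed horizontally.
- Its 2-cells are compatible pairs of 2-cells between tops and between bottoms.

Let $K_1$ and $K_2$ be the classes of $(I,E)$-squares and $(P,E)$-squares.

Consider the pseudofunctors $H\circ\mathrm{top}$ and $H\circ\mathrm{bottom}$ on $K$, with values $F_i(x)$ from the first to the second. A label on $bx\cong ya$ is an isomorphism $H(b)F_i(x)\Rightarrow F_i(y)H(a)$. So $F$ provides labellings $G_1,G_2$ of $K_1,K_2$. They are multiplicative by (G1) and (G2). Axiom (G3) says that
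$$G_1(D_1)\cdot G_2(D_2)=G_2(D'_2)\cdot G_1(D'_1)\tag{3}$$
whenever $D_1D_2\cong D'_2D'_1$ with $D_k,D'_k\in K_k$.

**Proposition 5.** *$G_1$ and $G_2$ extend to a multiplicative labelling $G$ of $K$.*

*Proof.* Let $K^c$ be the class of Cartesian squares. Let $K^v$ be the class of *vertical* squares, namely those with identity bottom and with top in $B\cap E$. The letters $c$ and $v$ denote arrows of these two classes.

**Step 1: labelling $K^c$ and $K^v$.** We check that $(K_1,K_2)$ restricts to a directed pair in each.

In $K^c$, factorizations exist by (H1) and (BC). Given two of them, take a common refinement of their bottoms, by (H4) and Lemma 1 in $B$, and lift it by (BC). The refining arrows and their 2-cells lift by the universal property of pullbacks. The lifted arrows are Cartesian by the pasting law, and lie in $K_2$ by (BC).

An arrow $x\to y$ of $K^v$ is an arrow of $B\cap E$ over the common target $Z$ of $x$ and $y$. In a factorization $v\cong v_2v_1$ we may assume that the 2-cell between bottoms is the identity, after replacing $v_2$ by an isomorphic arrow with the same top. Factorizations $pa$ of the top in $(I\cap E,P\cap E)$, and their refinements, then lift to $K^v$: map the middle object to $Z$ by $yp\in E$. So (H2), (H4) and Lemma 1 in $B\cap E$ give directedness.

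By (3) and Lemma 2, we obtain multiplicative labellings $G^c$ of $K^c$ and $G^v$ of $K^v$. Each agrees with $G_k$ where both are defined.

**Step 2: definition of $G$.** By (H6), every arrow of $K$ has a decomposition $D\cong cv$. Put
$$G(D)=G^c(c)\cdot G^v(v).$$
If also $D\cong c'v'$, uniqueness of pullbacks gives compatible relations $c\cong c'e$ and $v'\cong ev$, where $e$ has identity bottom and an equivalence as top. Since $e\in K^c\cap K^v\cap K_1$, we have $G^c(e)=G_1(e)=G^v(e)$.

So $G$ is well defined and compatible with 2-cells. It extends $G^c$ and $G^v$, and by construction
$$G(cDv)=G(c)\cdot G(D)\cdot G(v).\tag{4}$$

**Step 3: $G$ extends $G_k$.** Let $D\in K_k$. Write $D\cong cv_2v_1$ with $v_l\in K^v\cap K_l$ and, by (BC), $c\in K^c\cap K_k$. We must show that
$$G_k(D)=G_k(c)\cdot G_2(v_2)\cdot G_1(v_1).\tag{5}$$
For $k=2$, apply (3) to $1D\cong(cv_2)v_1$.

Let $k=1$. Since $I$ is closed under isomorphism, we may assume $D=cv_2v_1$. Let
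$$X\xrightarrow{f}X_1\xrightarrow{g}X_2\xrightarrow{a}Y$$
be the tops of $v_1,v_2,c$, and write $c:z\to y$. By naturality in the sides of a square, we may assume that $v_2$ and $v_1$ have left sides $zg$ and $zgf$, and identity 2-cells.

The row $v_1,v_2,c$ is then obtained by stacking the first of the following rows of squares on the second. We denote a strictly commuting square by (top, bottom).
$$gf\xrightarrow{(f,1)}g\xrightarrow{(g,1)}1_{X_2}\xrightarrow{(a,a)}1_Y,
\qquad\qquad z\xrightarrow{1}z\xrightarrow{1}z\xrightarrow{c}y .$$
By vertical pasting (G2), it suffices to prove (5) for the first row. So assume that $v_1,v_2,c$ are its three arrows.

Factor $ag\cong p\bar a$ through an object $\bar Y$, and consider
$$
\begin{aligned}
&u=(1,g):f\to gf,\qquad u'=(1,g):1_{X_1}\to g,\qquad \pi=(p,p):1_{\bar Y}\to1_Y&&\text{in }K_2,\\
&w=(f,1):f\to1_{X_1},\qquad \bar c=(\bar a,\bar a):1_{X_1}\to1_{\bar Y}&&\text{in }K_1 .
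\end{aligned}
$$
We have $v_1u=u'w$ and $c(v_2u')\cong\pi\bar c$, hence $Du\cong\pi(\bar cw)$. Applying (3) to these three relations gives
$$
\begin{aligned}
G_1(c)\cdot G_2(v_2)\cdot G_1(v_1)\cdot G_2(u)
&=G_1(c)\cdot G_2(v_2u')\cdot G_1(w)\\
&=G_2(\pi)\cdot G_1(\bar cw)\\
&=G_1(D)\cdot G_2(u).
\end{aligned}
$$
The top of $u$ is an identity, so (L2) cancels $G_2(u)$. This proves (5).

**Step 4: multiplicativity.** By (4) it suffices to prove $G(vc)=G(v)\cdot G(c)$. Write $vc\cong c'v'$, where $c'$ has the same bottom as $c$. Again by (4):

- the assertions for $(v,c)$ and $(v',c_1)$ imply the assertion for $(v,cc_1)$;
- the assertions for $(v,c)$ and $(v_2,c')$ imply the assertion for $(v_2v,c)$.

The first rule reduces us to $c\in K_k$, and then $c'\in K_k$ by (BC). The second reduces us further to $v\in K_l$. There are three cases.

- If $k=l$, use Step 3 and the multiplicativity of $G_k$.
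- If $k=2$ and $l=1$, factor $v'\cong v'_2v'_1$ and apply (3) to $vc\cong(c'v'_2)v'_1$.
- If $k=1$ and $l=2$, the top of $v'$ is the base change of the top of $v$ by the top of $c'$, by the pasting law. So $v'\in K_2$ by (H5), and (3) applies to $c'v'\cong vc$. ∎

### 5.3. The remaining axioms

Apply Proposition 5 for each $i\ge3$, and keep the given $G_D$ on $(A_i,A_j)$-squares. We check that this makes $H,F_3,\dots,F_n$ a gluing datum.

Horizontal pasting is multiplicativity. Axiom (G1) holds for squares with identity top and bottom, since they lie in $K_1$. For squares with identity vertical sides, transport reduces (G1) to degenerate squares.

Each remaining axiom is an equation attached to a $B$-morphism of diagrams. It is the modification axiom, with respect to the labellings just constructed, for the family of 2-cells shown below.

| Axiom | Shape of diagram | Family of 2-cells |
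|---|---|---|
| (G1), degenerate squares on $B$-arrows | an object | unit constraints of $F_i$ |
| (G2), vertical pasting | a chain of two $A_i$-arrows | composition constraints of $F_i$ |
| (G3) for $B,A_i,A_j$ | an $(A_i,A_j)$-square $D$ | the given $G_D$ |

The labellings are multiplicative, so the morphisms satisfying such an equation are closed under composition and isomorphism. They include the $I$-morphisms and $P$-morphisms, because $F$ is a gluing datum. By Lemma 4 they include all $B$-morphisms.

We have constructed a datum on $(B,A_3,\dots,A_n)$ that restricts to $F$. This proves Theorem B. ∎

## 6. A remark on the original proof

The proof of [Z, Theorem 5.7] in the arXiv version asserts, in our notation, that every arrow of $K_k$ is isomorphic to $cv$ with both $c$ and $v$ in $K_k$. This does not follow from the hypotheses.

For example, let $n=3$ and let $\mathcal C=B$ be the poset $0<1<2<3$. Take the non-identity arrows of the classes to be
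$$I:\ 01,\ 03,\ 23;\qquad P:\ 12,\ 13;\qquad A_3:\ 01,\ 02,\ 12 .$$
Pullbacks are minima, and inspection shows that all of Zheng's hypotheses hold. The $(I,A_3)$-square with top $03$, bottom $23$, left side $02$ and right side $1_3$ has comparison arrow $02$, which is not in $I$.

The theorem is unaffected. The cancellation argument in Step 3 of Proposition 5 handles such squares.
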